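# Log-concavity of Dirichlet ground states in variable curvature: sharp regularity and sharp dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khan, Nguyen, Tuerkoen and Wei proved that the first Dirichlet eigenfunction of a convex domain in a positively curved surface is log-concave under a condition on two derivatives of the curvature. We prove an estimate that contains theirs and also applies when only a modulus of continuity of the curvature is controlled. Dini continuity is the exact threshold. No analogue holds in higher dimensions: every manifold of dimension at least three with nonconstant curvature contains a convex domain whose first eigenfunction has a nonconvex superlevel set. This disproves Lu's conjecture for $\mathbb{CP}^n$, $n\ge2$. Finally, we show that the fundamental gap bound $3\pi^2/D^2$ on $\mathbb S^2$ is stable under curvature pinching alone.

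## 1. Introduction

All metrics are smooth. A *convex domain* $\Omega$ is a connected, relatively compact open set with nonempty smooth boundary whose second fundamental form is nonnegative. It is *strictly convex* if that form is positive. Smooth geodesically convex domains are convex in this sense.

Let $\lambda=\lambda_1<\lambda_2$ be the first Dirichlet eigenvalues, $\Gamma=\lambda_2-\lambda_1$ the gap, $D$ the intrinsic diameter, and $u>0$ the first eigenfunction. Put
$$v=\log u,\qquad p=\nabla v,\qquad q=\lambda+|p|^2 .$$
On a surface, $\kappa$ denotes the Gauss curvature.

### Previous results

The function $v$ is concave for convex domains in $\mathbb R^n$ [BL] and $\mathbb S^n$ [LW]. In both spaces $\Gamma\ge3\pi^2/D^2$; see [AC], [DSW1] and the references there. For surfaces with $\kappa>0$, the main theorem of Khan–Nguyen–Tuerkoen–Wei [KNTW] states that, for $C\in\mathbb R$,
$$-\Delta\log\kappa<4\lambda-5\kappa-4C\Big(\frac C\kappa+3\Big)\quad\Longrightarrow\quad\nabla^2v\le-\Big(C+\frac\kappa2\Big)g.\tag{1.1}$$

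Khan–Tuerkoen–Wei [KTW] then proved a two-point estimate and the bound $\Gamma\ge3\pi^2/D^2-(12+3\pi)(\max\kappa-\min\kappa)$. They assume that $|\nabla\kappa|$ and the negative part of $\Delta\kappa$ are small, and that $D\le\pi/(2\sqrt{\max\kappa})$. The conformal methods of [KST1, KT] require a different or stronger notion of convexity. It is asked in [KNTW, §4] whether the derivatives of $\kappa$ can be removed from (1.1), and whether $C^2$-small deformations of the round sphere satisfy $\Gamma D^2\ge2.99\pi^2$.

In higher dimensions, Lu conjectured that $v$ is concave for every convex domain in $\mathbb{CP}^n$ (see [DSW2]). The best results toward this are from 2026:

- Xia [X] proved it in $\mathbb{CP}^2$ when the principal curvatures are at least $1$.
- Cho [C] proved it in $\mathbb{CP}^n$ when they are at least $\sqrt{44/5}$.
- Hsu [H] proved it for $U(1)\times U(n-1)$-invariant domains when $n\le4$.

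### New results

For a function $f$ on $\Omega$, let $\omega_f(r)$ be the supremum of $|f(x)-f(y)|$ over points at intrinsic distance at most $r$.

**Theorem 1.** *For each $\Lambda\ge1$ there is $A=A(\Lambda)\geq 1$ with the following property. Let $\Omega$ be a convex domain in a surface, let $h\in C^\infty(\overline\Omega)$ be positive, and let $C\in\mathbb R$. Put $b=C+h/2$ and $\omega=\omega_{\kappa-h}$. Suppose that $\kappa\le\Lambda\lambda$, that $|C|\le\Lambda\lambda$, and that on $\Omega$*
$$\kappa-h\ge A\,\omega(\lambda^{-1/2}),\tag{1.2}$$
$$-\Delta\log h<4\lambda-\frac{4b(b+2\kappa)}h.\tag{1.3}$$
*Then*
$$\nabla^2v\le\Big(-b+A\int_{q^{-1/2}}^{\lambda^{-1/2}}\frac{\omega(s)}s\,ds\Big)g .$$

If $h=\kappa$, then $\omega=0$, the size of $\Lambda$ is irrelevant, and Theorem 1 is exactly (1.1). If $h$ is constant, no derivative of $\kappa$ appears.

**Corollary 2.** *Let $A=A(1)$ and $\delta_0=1/(16A)$, and let $\Omega$ be a convex domain in a surface.*

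*(a) Suppose $0<\underline\kappa\le\kappa\le\overline\kappa$ and $\omega_\kappa\le\omega$, where $\omega$ is nondecreasing and $\int_0^1\omega(s)\,ds/s<\infty$. If $\lambda\ge\lambda_0(\underline\kappa,\overline\kappa,\omega)$, then $\nabla^2v\le-\frac12\sqrt{\underline\kappa\lambda}\,g$.*

*(b) If $1\le\kappa\le1+\delta$ with $\delta\le\delta_0$, then*
$$\nabla^2v\le\Big(-\frac{\sqrt\lambda}8+\frac{A\delta}2\log\frac q\lambda\Big)g.\tag{1.4}$$

*(c) If, in addition to the hypothesis of (b), $\int_0^1\omega_\kappa(s)\,ds/s\le\delta_0$, then $\nabla^2v\le-\frac1{16}\sqrt\lambda\,g$.*

Thus strong log-concavity holds for all convex domains in any $C^{2,\alpha}$-small perturbation of $\mathbb S^2$, for any $\alpha>0$. The result of [KNTW] gives this for $C^4$-small perturbations. For example, the metrics $\exp(N^{-7/2}\sin Nx_1)\,g_{\mathbb S^2}$ satisfy (c) after rescaling when $N$ is large, although $\inf\Delta\log\kappa\to-\infty$ on every fixed open set.

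The next two theorems show that neither the Dini condition nor the dimension can be relaxed.

**Theorem 3.** *Let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(s)\,ds/s=\infty$, and let $\varepsilon>0$. There is a metric on $\mathbb S^2$, $\varepsilon$-close in $C^2$ to the round one and with $\omega_\kappa\le\varepsilon\omega$, that contains a strictly convex, geodesically convex domain on which $v$ is not concave.*

**Theorem 4.** *Let $\dim M\ge3$, and suppose the sectional curvatures at $o\in M$ are not all equal. Then every neighborhood of $o$ contains a strictly convex, geodesically convex domain whose first eigenfunction has a superlevel set that is not geodesically convex. In particular, this eigenfunction is not log-concave.*

By Schur's lemma, log-concavity on all convex domains of a connected manifold of dimension at least three therefore forces constant curvature. Lu's conjecture is false for every $n\ge2$.

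Although pinching alone does not give log-concavity, (1.4) is enough to control the gap.

**Theorem 5.** *There are absolute constants $\delta_1,c>0$ such that, for any metric on $\mathbb S^2$ with $1\le\kappa\le1+\delta$ and $\delta\le\delta_1$, every convex domain satisfies*
$$\Gamma\ge\max\Big\{\frac{3\pi^2-c\,\delta}{D^2},\ \frac{\sqrt{\lambda}}4\Big\}.$$

This answers the $2.99\pi^2$ question affirmatively for $\mathbb S^2$. For small $D$ the error term is larger than that of [KTW], but there is no hypothesis on $\nabla\kappa$, $\Delta\kappa$ or $D$. We do not compute the constants $A,\delta_1,c$.

The proof of Theorem 1 uses the continuity method of [SWYY, LW] and the cancellation found in [KNTW]. Gradient-dependent barriers also appear in [KST2, X]. The new step is to remove $\nabla(\kappa-h)$ from the maximum principle by solving a tensor equation on a ball of radius comparable to $q^{-1/2}$.

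## 2. Proof of Theorem 1

### 2.1. Two identities

Write $H=\nabla^2v$, so that $\operatorname{tr}H=-q$. Let
$$L=\Delta+2\nabla_p=u^{-2}\operatorname{div}(u^2\nabla\,\cdot\,),\qquad S(\xi)=\xi\otimes p+p\otimes\xi-\langle\xi,p\rangle g .$$
On a surface, the Ricci identities give
$$\Delta H=\nabla^2\Delta v+4\kappa H-2\kappa(\Delta v)g+S(\nabla\kappa),$$
$$\nabla^2|p|^2=2H^2+2\nabla_pH+2\kappa(|p|^2g-p\otimes p).$$
Since $\Delta v=-\lambda-|p|^2$, we obtain
$$LH=-2H^2+4\kappa H+2\kappa(\lambda g+p\otimes p)+S(\nabla\kappa).\tag{2.1}$$
Also $\nabla q=2Hp$ and $Lq=2|H|^2+2\kappa|p|^2$, so
$$-\tfrac12L\log q=\frac{2|Hp|^2}{q^2}-\frac{|H|^2+\kappa|p|^2}q.\tag{2.2}$$

### 2.2. No interior contact

Let $\Omega'\Subset\Omega$ be a smooth domain. In this subsection $\lambda,u,p,q,H$ refer to $\Omega'$, while $h,b,\omega$ are unchanged. The hypotheses of Theorem 1 persist, because $\lambda$ has increased.

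**Proposition 6.** *There are constants $1\le a\le A$, depending only on $\Lambda$, such that the following holds under those hypotheses. Put*
$$I=a\int_{q^{-1/2}}^{\lambda^{-1/2}}\frac{\omega(s)}s\,ds,\qquad T=H+(b-I)g.$$
*If $T\le0$ on $\Omega'$, then $T<0$ on $\Omega'$.*

*Proof.* The constants $c,c_i$ and those in $O(\cdot)$ depend only on $\Lambda$, and not on $a$ or $A$. Put
$$f=\kappa-h,\qquad\sigma=a\,\omega(\lambda^{-1/2}).$$
By (1.2), $\sigma\le f\le\Lambda\lambda$. Thus $\kappa$, $b$ and $\sigma$ are $O(\lambda)$, and $0\le I\le\frac\sigma2\log(q/\lambda)$.

Suppose that $T$ has a zero eigenvalue at $x_0$. Put
$$q_0=q(x_0),\qquad m=\omega(q_0^{-1/2}),\qquad \ell=1+\log(q_0/\lambda).$$
Then $am\le\sigma$ and $\lambda\ell\le q_0$.

*Step 1: localization.* The eigenvalues of $H$ are at most $I-b=O(q)$ and sum to $-q$. Hence $|H|=O(q)$, and so $|\nabla q^{-1/2}|=O(1)$. By Hopf's lemma, $q^{-1/2}\to0$ at $\partial\Omega'$.

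Consequently, for a small $\epsilon=\epsilon(\Lambda)\le1$, the closed ball about $x_0$ of radius $r=\epsilon q_0^{-1/2}$ lies in $\Omega'$, and $q_0/2\le q\le2q_0$ on it. We have $0<\kappa r^2\le\Lambda\epsilon^2$. After decreasing $\epsilon$ and pulling back by $\exp_{x_0}$, we may therefore work on a disc $B$ of radius $r$ whose metric is $2$-bi-Lipschitz to the Euclidean one. The radial coordinate $\rho$ satisfies $\Delta\rho^2\le4$.

Normalize $u(x_0)=1$. On $B$ we have
$$c^{-1}\le u\le c,\qquad |p|^2+|H|\le cr^{-2},\qquad L\rho^2\le c,\qquad|f-f(x_0)|\le m.\tag{2.3}$$

Since $\omega$ is nondecreasing, $I$ is a concave function of $\log q$. Its tangent line
$$\tilde I=I(x_0)+\tfrac12am\log(q/q_0)$$
satisfies $0\le I\le\tilde I\le\sigma\ell$ on $B$. Hence $H+(b-\tilde I)g\le0$ on $B$, with a zero eigenvalue at $x_0$.

*Step 2: a corrector.* By Lax–Milgram and elliptic regularity, there is a smooth symmetric $2$-tensor $Z$ on $\overline B$ with
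$$LZ=-S(\nabla f),\qquad Z|_{\partial B}=0 .$$
We claim that $|Z|\le c_1m$. If $m=0$ then $Z=0$, so assume $m>0$. For a symmetric tensor $\Phi$ vanishing on $\partial B$, integration by parts gives
$$\int_B u^2\langle\nabla Z,\nabla\Phi\rangle=-\int_B(f-f(x_0))\operatorname{div}\big(u^2(2\Phi p-(\operatorname{tr}\Phi)p)\big).$$
By (2.3) and the $L^1$ Poincaré inequality, the right side is at most $cmr^{-1}\int_B|\nabla\Phi|$. Taking $\Phi=|Z|^{2k}Z$ for an integer $k\ge0$, and using Cauchy–Schwarz, we get
$$\int_B|Z|^{2k}|\nabla Z|^2\le c(k+1)^2m^2r^{-2}\int_B|Z|^{2k}.$$
Put $z=|Z|/m$. The Sobolev inequality $H_0^1\subset L^4$ now yields
$$\Big(r^{-2}\int_Bz^{4k+4}\Big)^{1/2}\le c(k+1)^4\,r^{-2}\int_Bz^{2k}.$$
The case $k=0$ bounds the averaged $L^4$ norm of $z$. Moser iteration with $k+1=2^j$ then bounds $\sup z$, proving the claim.

*Step 3: the maximum principle.* Consider
$$\tilde T=H+(b-\tilde I)g+Z-3c_1m(\rho/r)^2g .$$
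Its largest eigenvalue is at most $c_1m$ on $B$, at least $-c_1m$ at $x_0$, and at most $-2c_1m$ on $\partial B$. It therefore attains its maximum at an interior point $x_1$. (If $m=0$, take $x_1=x_0$.)

Let $e_1,e_2$ be an orthonormal basis at $x_1$, with $e_1$ a top eigenvector of $\tilde T$. Extending $e_1$ by radial parallel transport shows that $(L\tilde T)_{11}\le0$. The eigenvector equation gives
$$H_{11}=-b+O(\sigma\ell),\qquad H_{12}=O(\sigma).\tag{2.4}$$

The corrector cancels $S(\nabla f)$ in (2.1). Also, as in [KNTW],
$$S(\nabla h)_{11}+Lb=(h_1p_1-h_2p_2)+\tfrac12\Delta h+h_1p_1+h_2p_2=\tfrac12\Delta h+2h_1p_1 .$$
Hence at $x_1$
$$0\ge-2(H_{11}^2+H_{12}^2)+4\kappa H_{11}+2\kappa(\lambda+p_1^2)+\tfrac12\Delta h+2h_1p_1-\tfrac12am\,L\log q-c_2mq .$$

By (2.4), the first two terms sum to $-2b(b+2\kappa)+O(\sigma\lambda\ell^2)$. Moreover, (2.4) and $\operatorname{tr}H=-q$ give $H=-q\,e_2\otimes e_2+O(\lambda\ell)$. So (2.2) becomes
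$$-\tfrac12L\log q=2p_2^2-q+O(\lambda\ell)=q-2p_1^2+O(\lambda\ell).$$
Using $am\le\sigma$ and $\kappa=h+f$, we arrive at $0\ge E_1+E_2$, where
$$E_1=\tfrac12\Delta h+2h_1p_1+2hp_1^2+2h\lambda-2b(b+2\kappa),$$
$$E_2=2(f-\sigma)p_1^2+2f\lambda+(a-c_2)mq-c_3\sigma\lambda\ell^2 .$$

Completing the square in $p_1$ and using (1.3) gives
$$E_1\ge\tfrac h2\Delta\log h+2h\lambda-2b(b+2\kappa)>0 .$$

Now fix $a=\max\{1,2c_2\}$ and put $s=\sqrt{q_0/\lambda}\ge1$. A modulus of continuity for an intrinsic distance is subadditive, so $\omega(\lambda^{-1/2})\le2sm$. Therefore
$$(a-c_2)mq\ge\tfrac14amq_0\ge\tfrac18\sigma\lambda s .$$
Choose $c_4\ge1$ so that $c_3(1+2\log s)^2\le s/8+c_4$ for all $s\ge1$. Then $E_2\ge(2f-c_4\sigma)\lambda$. With $A=c_4a$, hypothesis (1.2) says $f\ge c_4\sigma$, so $E_2\ge0$. This contradicts $0\ge E_1+E_2$. ∎

### 2.3. The continuity argument

**Lemma 7.** *A convex domain in a surface with $\kappa>0$ on $\overline\Omega$ has a smooth exhaustion function $F$ with $\nabla^2F>0$.*

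*Proof.* Let $d=\operatorname{dist}(\cdot,\partial\Omega)$ and fix $x\in\Omega$. Vary a shortest geodesic from $x$ to $\partial\Omega$, using variation fields with parallel normal part. The second variation formula gives a smooth function $\bar d\ge d$ near $x$, equal to $d$ at $x$, such that at $x$
$$|\nabla\bar d|=1,\qquad\nabla^2\bar d\le-(\min\kappa)\,d\,(g-\nabla\bar d\otimes\nabla\bar d).$$
Thus the exhaustion $-\log d$ has Hessian at least $\min\{\min\kappa,d^{-2}\}g$ in the barrier sense. By Greene–Wu [GW], such a strictly convex continuous function is a uniform limit of smooth functions with positive definite Hessian. ∎

All critical points of $F$ are nondegenerate minima, so there is exactly one. Normalize $\min F=0$. The sets $\Omega_t=\{F<t\}$, $t>0$, form a smooth family of strictly convex domains exhausting $\Omega$. Let $u_t,v_t,T_t$ be the corresponding objects, and note that $T_t\le\nabla^2v_t+bg$.

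Near $\partial\Omega_t$, the function $u_t$ is a smooth positive multiple of the boundary distance $d_t$. Hence
$$\nabla^2v_t=\frac{\nabla^2d_t}{d_t}-\frac{\nabla d_t\otimes\nabla d_t}{d_t^2}+O(1)\le-\frac{c}{d_t}\,g$$
in a boundary collar, with $c>0$ and the collar locally uniform in $t$. So the set of $t$ for which $T_t<0$ on $\Omega_t$ is open. It is closed by Proposition 6.

As $t\to0$, the domains $(\Omega_t,t^{-1}g)$ converge smoothly to a Euclidean ellipse. On the ellipse, $\nabla^2\log u$ is uniformly negative definite by the modulus of concavity in [AC]. Together with the collar estimate in the rescaled metrics, this gives $\nabla^2v_t\le-ct^{-1}g$ for small $t$.

Hence $T_t<0$ for small $t$, and therefore for all $t$. As $t\to\infty$, the eigenvalues converge and the normalized $u_t$ converge to $u$ in $C^\infty_{\rm loc}(\Omega)$. Since $a\le A$, Theorem 1 follows. ∎

### 2.4. Proof of Corollary 2

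For constant $h$, we have $\omega_{\kappa-h}=\omega_\kappa$, and (1.3) reads $b(b+2\kappa)<h\lambda$.

For (a), take $h=\underline\kappa/2$ and $b=\frac23\sqrt{\underline\kappa\lambda}$. For large $\lambda$, all hypotheses hold with $\Lambda=1$, and the integral term is at most $\frac16\sqrt{\underline\kappa\lambda}$.

For (b) and (c), Reilly's inequality [R] gives $\lambda\ge2\ge\kappa$. Take $h=\frac12$ and $b=\frac18\sqrt\lambda$. Then $|C|\le\lambda$, (1.2) holds because $A\delta\le\frac1{16}$, and
$$b(b+2\kappa)\le\frac\lambda{64}+\frac{\sqrt\lambda}2<\frac\lambda2 .$$
The integral term is at most $\frac12A\delta\log(q/\lambda)$ in (b), and at most $\frac1{16}$ in (c). ∎

## 3. Proof of Theorem 3

We adapt the classical example of a function with continuous Laplacian and unbounded Hessian. After replacing $\omega$ by a small multiple, it suffices to obtain $\omega_\kappa\le c\,\omega$ with $c$ absolute.

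Write the round metric as $g_0=4|dz|^2/(1+|z|^2)^2$, where $z=x+iy$. Fix a radial cutoff $0\le\chi\le1$, equal to $1$ for $|z|\le\frac12$ and to $0$ for $|z|\ge1$. Since $\sum_k\omega(2^{-k})=\infty$, for each large $j$ there is $j'$ such that
$$\theta(z)=\sum_{k=j}^{j'}\omega(2^{-k})\chi(2^kz)$$
satisfies $4\le\theta(0)\le5$. Put
$$\phi=(y^2-x^2)\theta,\qquad g=e^{2\phi}g_0 .$$
Limits below are as $j\to\infty$ unless stated otherwise. The function $\theta$ is supported in $|z|\le2^{-j}$, and
$$0\le\theta\le5,\qquad\sup|z|^k|D^k\theta|\to0\quad(k\ge1).\tag{3.1}$$
In particular, $\phi$ is bounded in $C^2$ and tends to $0$ in $C^1$.

**The curvature.** Let $E=\phi_{xx}+\phi_{yy}$. Since $y^2-x^2$ is harmonic, the $k$th summand contributes to $E$ only on $2^{-k-1}\le|z|\le2^{-k}$. Thus
$$|E|\le c\,\omega(|z|),\qquad|DE|\le c\,\omega(|z|)/|z| .$$
It follows that $|E(z)-E(z')|\le c\,\omega(|z-z'|)$. Indeed, use the first bound if $|z-z'|\ge\frac12\max(|z|,|z'|)$. Otherwise use the second, together with the fact that $\omega(s)/s$ is nonincreasing. Since
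$$\kappa=e^{-2\phi}\big(1-\tfrac14(1+|z|^2)^2E\big),$$
we get $\kappa\to1$ uniformly and $\omega_\kappa\le c\,\omega$ for large $j$.

**Closeness in $C^2$.** Let $G(z)=z+\theta z^3/3$, which is a diffeomorphism for large $j$, and put $\zeta=\theta z^2$. Then $\phi=-\operatorname{Re}\zeta$. By (3.1), each of
$$G-z,\qquad G_z-1-\zeta,\qquad G_{\bar z},\qquad\phi\circ G-\phi,\qquad e^{-\zeta}(1+\zeta)-1$$
tends to $0$ in $C^2$. Hence the isometric metric $G^*g$ tends to $g_0$ in $C^2$.

**Failure of concavity.** Reflection in the equator $\{y=0\}$ is an isometry of $g$, so the equator is a geodesic. The hemisphere $\Omega=\{y>0\}$ is geodesically convex. Otherwise, folding a minimizing geodesic into $\overline\Omega$ would give a minimizing geodesic tangent to the equator but not contained in it.

The first eigenfunction of $(\Omega,g_0)$ is $X=2y/(1+|z|^2)$, and $\nabla_0^2X=-Xg_0$. The odd extension of the first eigenfunction $u$ of $(\Omega,g)$ solves $-\Delta_0u=\lambda e^{2\phi}u$ on $\mathbb S^2$, and $\lambda\to2$. After normalization, Schauder estimates give $u\to X$ in $C^3$. Both functions vanish on the equator, where $dX\ne0$, so $u/X\to1$ in $C^2$.

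Let $e$ be a $g_0$-unit vector with $dX(e)=0$. Then, uniformly on $\Omega$,
$$\nabla_g^2v(e,e)=\nabla_0^2v(e,e)-2\,d\phi(e)\,dv(e)+\langle d\phi,dv\rangle_0=-1+\frac{\langle d\phi,dX\rangle_0}X+o(1).$$
For fixed $j$, the fraction tends to $\theta(0)/2\ge2$ as $z=iy\to0$. So $v$ is not concave when $j$ is large.

The exhausting domains $\Omega_t$ from Lemma 7 are strictly convex and geodesically convex. Their eigenfunctions converge to $u$ in $C^2_{\rm loc}$, so they also fail to be log-concave for large $t$. ∎

## 4. Proof of Theorem 4

We build a convex wedge whose edge has zero acceleration at $o$ and whose opening angle has a nondegenerate minimum there along an edge direction. A wider wedge makes the eigenfunction decay more slowly toward the edge, which produces a local minimum along a nearby geodesic. Corner asymptotics were used to disprove concavity for a different problem, the Robin problem, in [ACH].

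### 4.1. The wedge

Let $n=\dim M$. If every Jacobi operator $R(\cdot,e)e$ at $o$ were scalar on $e^\perp$, all sectional curvatures at $o$ would be equal. So there is an orthonormal basis for which
$$R_{jk}:=\langle R(e_j,e_1)e_1,e_k\rangle\quad\text{satisfies}\quad\gamma:=R_{23}>0 .$$
In the associated normal coordinates $s=(s_1,s')$, we have $g_{ij}=\delta_{ij}-\frac13\langle R(e_i,s)s,e_j\rangle+O(|s|^3)$. Therefore
$$\Gamma_{11}^k=\tfrac23\sum_jR_{kj}s_j+O(|s|^2),\qquad g^{23}(s_1,0)=\tfrac13\gamma s_1^2+O(s_1^3).\tag{4.1}$$

For $k=2,3$ and $K\ge1$, define
$$f_k=s_k+\tfrac13s_1^2\sum_jR_{kj}s_j-\tfrac12|s'|^2-Ks_1^2|s|^2 .$$
Since $R_{k1}=0$, the cubic term cancels the linear part of $\Gamma^k_{11}$ in $(\nabla^2f_k)_{11}$. For small $s$ with $K|s|\le1$, and for $i,j\ge2$, we obtain
$$(\nabla^2f_k)_{11}\le(c-2K)|s|^2,\qquad(\nabla^2f_k)_{1j}=O(|s|),\qquad(\nabla^2f_k)_{ij}=-\delta_{ij}+O(|s|),$$
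with constants independent of $K$. Fix $K$ large. The Schur complement shows that $f_2$ and $f_3$ are concave near $o$. Hence, for all small $\epsilon$,
$$W=\{f_2>0,\ f_3>0,\ |s|<\epsilon\}$$
is geodesically convex. Let $u>0$ be its first Dirichlet eigenfunction, with eigenvalue $\lambda$.

Near $o$ use the coordinates
$$X=(x,y,t,s_4,\dots,s_n),\qquad x=f_2,\quad y=f_3,\quad t=s_1 .$$
In them $W$ is locally $\{x>0,\ y>0\}$. The $t$-axis is a curve $s=(t,O(t^4))$, and along it $df_k=ds_k+\frac13t^2\sum_jR_{kj}ds_j+O(t^3)$. By (4.1), on this axis
$$g^{xy}=\langle df_2,df_3\rangle=\big(\tfrac13+\tfrac13+\tfrac13\big)\gamma t^2+O(t^3).$$
Thus, at the origin of the new coordinates,
$$g^{ij}=\delta^{ij},\qquad\nabla_{\partial_t}\partial_t=0,\qquad\partial_tg^{xy}=0,\qquad\partial_t^2g^{xy}=2\gamma.\tag{4.2}$$

### 4.2. Expansion at the edge

From now on, subscripts and $D$ denote coordinate derivatives, and $\Delta_E$ is the coordinate Laplacian. Put $\mathcal P=\Delta_g+\lambda$ and $Q_\rho=\{x>0,\ y>0,\ |X|<\rho\}$.

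We first check that $u,u_t,u_{tt}$ belong to $W^{2,2n}(Q_\rho)$ for small $\rho$ and vanish on the faces $x=0$ and $y=0$. By odd reflection and the Calderón–Zygmund estimate on a torus, $\Delta_E:W^{2,k}\cap W^{1,k}_0\to L^k$ is an isomorphism on the box $(0,\rho)^2\times(-\rho,\rho)^{n-2}$ for $1<k<\infty$. By scaling and perturbation, so is $\mathcal P$ when $\rho$ is small and $2\le k\le2n$. Weak $H_0^1$ solutions are also unique on a small box. Apply this to cutoffs of $u$, raising $k$ by Sobolev embedding. Then apply it to difference quotients in $t$ of cutoffs of $u$ and of $u_t$. These quotients still vanish on the faces, and the assertion follows.

Let $\mathcal E$ be the class of functions $G$ with $\|G\|_{L^{2n}(Q_\rho)}=O(\rho)$ as $\rho\to0$. It contains all functions that are $O(|X|^{1/2})$, and all products of an $O(|X|)$ function with an $L^{2n}$ function.

**Lemma 8.** *Suppose $U\in W^{2,2n}(Q_{\rho_0})$ vanishes on both faces and $\Delta_EU\in\mathcal E$. Then there is a constant $\alpha$ such that $V=U-\alpha xy$ satisfies*
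$$V=O(|X|^{5/2}),\qquad DV=O(|X|^{3/2}),\qquad D^2V\in\mathcal E .$$

*Proof.* Extend $U$ oddly in $x$ and $y$. The extension lies in $W^{2,2n}$ of a ball, and the averaged $L^{2n}$ norm of its Laplacian over $B_\rho$ is $O(\rho^{1/2})$. Under these conditions, the pointwise Schauder theorem of Calderón–Zygmund [CZ] gives a polynomial $P$ of degree at most two with $U-P=O(|X|^{5/2})$.

This polynomial is unique, so it is odd in both $x$ and $y$. Hence $P=\alpha xy$. The remaining bounds follow from the scaled interior $W^{2,2n}$ estimate for $U-P$ on $B_{2\rho}$ and Morrey's inequality. ∎

Each $U\in\{u,u_t,u_{tt}\}$ is $C^{1,1/2}$ and vanishes on both faces, so $U(0)=0$ and $DU(0)=0$. Consequently
$$U,\quad DU,\quad(\mathcal P-\Delta_E)U\ \in\ \mathcal E.\tag{4.3}$$
Since $\mathcal Pu=0$, Lemma 8 gives $u=\alpha xy+O(|X|^{5/2})$.

We claim that $\alpha>0$. The function $xy$ restricts to the first Dirichlet eigenfunction of the lune $\{x>0,y>0\}\cap\mathbb S^{n-1}$. Exhaust the lune by smooth, relatively compact domains. The cone $\mathcal C$ over a large enough one carries a positive $\Delta_E$-harmonic function $Y$ that vanishes on $\partial\mathcal C$ and is homogeneous of degree $\nu\in(2,2.2)$.

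Homogeneity and Hopf's lemma give $|DY|\ge c|X|^{\nu-1}$, whereas $Y\Delta_gY=O(|X|^{2\nu-1})$. Thus, near the origin,
$$\Delta_gY^{1.1}=1.1\,Y^{-0.9}\big(0.1\,|\nabla Y|^2+Y\Delta_gY\big)\ge0 .$$
Since $u$ is positive and superharmonic, the maximum principle gives $u\ge cY^{1.1}$ in $\mathcal C$ near $0$, for some $c>0$. As $1.1\nu<5/2$, it follows that $\alpha>0$.

Now differentiate $\mathcal Pu=0$ in $t$, and compute modulo $\mathcal E$. By (4.2), (4.3) and Lemma 8,
$$\Delta_Eu_t\equiv-(\partial_tg^{ij})u_{ij}\equiv-2\alpha\,\partial_tg^{xy}(0)=0 .$$
So Lemma 8 applies to $u_t$, with some coefficient $\alpha'$. Differentiating again gives
$$\Delta_Eu_{tt}\equiv-2(\partial_tg^{ij})u_{tij}-(\partial_t^2g^{ij})u_{ij}\equiv-4\alpha'\,\partial_tg^{xy}(0)-2\alpha\,\partial_t^2g^{xy}(0)=-4\alpha\gamma .$$

With $\zeta=x+iy$, the function
$$\Psi=-\frac1\pi\operatorname{Im}(\zeta^2\log\zeta)-\frac{y^2}2$$
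lies in $W^{2,2n}(Q_\rho)$, vanishes on both faces, and satisfies $\Delta_E\Psi=-1$. Lemma 8 therefore gives
$$u_{tt}=4\alpha\gamma\Psi+O(|X|^2).$$

### 4.3. A nonconvex superlevel set

At the point $X_\rho=(\rho,\rho,0,\dots,0)$, the expansions give
$$u_{tt}=\frac{8\alpha\gamma}\pi\rho^2\log\frac1\rho+O(\rho^2),\qquad u_x=\alpha\rho+O(\rho^{3/2}),$$
$$u_t=O(\rho^2),\qquad|Du|+|Du_t|=O(\rho).$$
Interior estimates on a ball of radius $\rho/2$ give $D^2u=O(1)$ there.

The vector $\xi=\partial_t-(u_t/u_x)\partial_x$ at $X_\rho$ satisfies $du(\xi)=0$, and $u_t/u_x=O(\rho)$. By (4.2), $\nabla_{\partial_t}\partial_t=O(\rho)$. Hence, for small $\rho$,
$$\nabla^2u(\xi,\xi)=\frac{8\alpha\gamma}\pi\rho^2\log\frac1\rho+O(\rho^2)>0 .$$
So there is a short minimizing geodesic in $W$ on which $u$ is strictly larger at both endpoints than at the midpoint.

Finally, $-\log f_2-\log f_3-\log(\epsilon^2-|s|^2)$ is a smooth exhaustion of $W$ with positive definite Hessian. Its large sublevel sets are smooth, strictly convex and geodesically convex. Their normalized first eigenfunctions converge locally uniformly to $u$, so the two strict inequalities persist. ∎

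## 5. Proof of Theorem 5

All constants in this section are absolute, and $\delta_1\le\delta_0$ is small.

### 5.1. The bound $\Gamma\ge\sqrt\lambda/4$

Let $u_2$ be a second eigenfunction. As in [SWYY], $w=u_2/u$ is smooth on $\overline\Omega$ and satisfies $Lw=-\Gamma w$. Put $\psi=|\nabla w|$ and $d\mu=u^2\,d\mathrm{vol}$. Integrate the Bochner formula for $L$; there is no boundary term, because $u$ vanishes on $\partial\Omega$. Using (1.4) and $\log(q/\lambda)\le|p|^2/\lambda$, we get
$$\Gamma\int\psi^2d\mu=\int\Big(|\nabla^2w|^2+(\kappa g-2H)(\nabla w,\nabla w)\Big)d\mu\ge\int\Big(|\nabla\psi|^2+\Big(1+\frac{\sqrt\lambda}4-\frac{A\delta}\lambda|p|^2\Big)\psi^2\Big)d\mu .$$

Since $\operatorname{div}(u\nabla u)=(|p|^2-\lambda)u^2$, we also have
$$\int(|p|^2-\lambda)\psi^2d\mu=-2\int\psi\langle p,\nabla\psi\rangle\,d\mu\le\int\Big(\tfrac12|p|^2\psi^2+2|\nabla\psi|^2\Big)d\mu .$$
Thus $\int|p|^2\psi^2d\mu\le\int(2\lambda\psi^2+4|\nabla\psi|^2)\,d\mu$. As $A\delta\le\frac12$ and $\lambda\ge2$, we conclude that
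$$\Gamma\ge\sqrt\lambda/4.\tag{5.1}$$

### 5.2. Comparison with a round domain

Put $\eta=\delta D^2$. We construct a convex open set $K$ in the round sphere with
$$\lambda_j(K)=(1+O(\eta))\lambda_j(\Omega)\quad(j=1,2),\qquad\operatorname{diam}K\le(1+O(\eta))D.\tag{5.2}$$
The construction uses Alexandrov's development of a curve about a point.

**Polar coordinates.** Let $o$ maximize $d=\operatorname{dist}(\cdot,\partial\Omega)$. Since $\kappa\ge1$ and the boundary is convex, Hessian comparison gives $d\le\pi/2$ and $\nabla^2\sin d\le-(\sin d)g$ in the barrier sense. Along a unit-speed geodesic from $o$, the function $\sin d$ is therefore concave and at most $\sin d(o)\cos r$ at time $r$. Hence the geodesic meets $\partial\Omega$ transversally at a time $R(\theta)\le\pi/2$.

By convexity, every point of $\Omega$ is joined to $o$ by a geodesic in $\Omega$. By Klingenberg's theorem, the injectivity radius is at least $\pi/\sqrt{1+\delta}>\pi/2$. Thus, in polar coordinates,
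$$g=dr^2+J^2d\theta^2,\qquad\Omega=\{r<R(\theta)\},$$
where $R$ is smooth and $R\le D\le\pi$. Choose $\theta=0$ at a minimum of $R$. Jacobi field comparison gives, on $\overline\Omega$,
$$J_r/J\le\cot r,\qquad1-O(\eta)\le J/\sin r\le1 .$$

**Development.** Define $\varphi(0)=0$ and $\varphi'(\theta)=J(R(\theta),\theta)/\sin R(\theta)$. Then $\varphi(2\pi)=2\pi-\epsilon$ with $0\le\epsilon=O(\eta)$.

In the round metric $dr^2+\sin^2r\,d\varphi^2$, the curve $(R(\theta),\varphi(\theta))$ has the same arclength parameter as $\partial\Omega$. It also makes the same angle $\beta\in(0,\pi)$ with $\partial_r$. Its geodesic curvature is
$$\dot\beta+\cot r\,\sin\beta\ \ge\ \dot\beta+(J_r/J)\sin\beta\ \ge\ 0,$$
because the middle expression is the geodesic curvature of $\partial\Omega$. Equivalently, $\varrho=\cot R$, viewed as a $(2\pi-\epsilon)$-periodic function of $\varphi$, satisfies $\varrho''+\varrho\ge0$. Also $0\le\varrho\le\varrho(0)$ and $\varrho'(0)=0$.

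Extend $\varrho|_{[0,2\pi-\epsilon]}$ by the constant $\varrho(0)$ on $[-\epsilon,0]$. This defines a $2\pi$-periodic $C^{1,1}$ function $\hat\varrho\geq 0$ with $\hat\varrho''+\hat\varrho\ge0$. By gnomonic projection,
$$K=\{\cot r>\hat\varrho(\varphi)\}$$
is a convex subset of the round hemisphere.

**Distortion.** Let $\tau$ map $[0,1]$ affinely onto $[-\epsilon,1]$ and be the identity on $[1,2\pi-\epsilon]$. From $\varrho''\ge-\varrho(0)$ and $0\le\varrho\le\varrho(0)$, Taylor's formula gives $|\varrho'|\le2\varrho(0)$ everywhere and $\varrho\ge\varrho(0)/2$ on $[0,1]$. Hence $\hat\varrho\circ\tau=(1+O(\eta))\varrho$.

The map $\Theta(r,\theta)=(r,\tau(\varphi(\theta)))$ distorts the metric of $\Omega$ by a factor $1+O(\eta)$. Since $|d\log R/d\log\cot R|\le1$, the radial functions of $\Theta(\Omega)$ and $K$ also agree up to a factor $1+O(\eta)$. A radial contraction $r\mapsto(1-c\eta)r$ therefore maps each of these two sets into the other. It distorts the metric of the hemisphere by $1+O(\eta)$, and it moves points of $K$ by $O(\eta D)$. This gives the diameter bound in (5.2), and the min–max principle gives the eigenvalue bounds.

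### 5.3. Conclusion

By [DSW1] and approximation from inside, $\Gamma(K)\ge3\pi^2/(\operatorname{diam}K)^2$.

We may assume $\Gamma(\Omega)\le3\pi^2/D^2$. Then (5.1) and $D\le\pi$ give $\lambda_2(\Omega)=O(D^{-4})$. By (5.2),
$$\Gamma(\Omega)\ge\Gamma(K)-O(\eta)\lambda_2(\Omega)\ge\frac{3\pi^2}{D^2}-O(\eta D^{-4})=\frac{3\pi^2-O(\delta)}{D^2}.\qquad∎$$
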